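\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\curl}{curl}

\title[Liouville theorems for 2D MHD]{Liouville-type theorems for the 2D stationary MHD equations without integrability of the magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Liouville theorem; incompressible magneto-hydrodynamics; finite Dirichlet integral}

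\begin{document}

\begin{abstract}
We study solutions $(u,b)$ of the stationary incompressible MHD system in the plane with finite Dirichlet integral. We prove that they are constant if $u\in L_p$ for some $p\le 16/3$ or if $u\in BMO^{-1}$, with no further assumption on $b$. The second statement answers a question of De Nitti, Hounkpe and Schulz. We also prove that, for every non-constant solution, $\min\{|u+b|,|u-b|\}$ tends to zero at infinity, the electric field vanishes, and neither $u$ nor $b$ has a non-zero limit. The main tools are a simultaneous truncation of the two stream functions and an $L_1$-estimate for the Els\"asser vorticities. Whether a finite Dirichlet integral alone forces constancy remains open.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{The Liouville problem for planar MHD flows}
This paper concerns the stationary incompressible magneto-hydrodynamic (MHD) system
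\begin{equation}\label{mhd}
\left\{\begin{gathered}
-\Delta u+u\cdot\nabla u+\nabla P=b\cdot\nabla b,\quad \dvg u=0,\\
-\Delta b+u\cdot\nabla b-b\cdot\nabla u=0
\end{gathered}\right.\qquad\text{in }\R^2,
\end{equation}
for a velocity $u$, a magnetic field $b$ and a total pressure $P$. The Liouville problem asks whether $u$ and $b$ must be constant when
\begin{equation}\label{D}
D:=\int_{\R^2}\big(|\nabla u|^2+|\nabla b|^2\big)\dd x<\infty .
\end{equation}

For the Navier--Stokes system ($b\equiv0$) the answer is positive, by Gilbarg and Weinberger \cite{GW}; bounded solutions are treated in \cite{KNSS}. These proofs rest on the maximum principle for the vorticity, which the Lorentz force destroys.

For \eqref{mhd}, Wang and Wang \cite{WW} obtained the Liouville property when $\|b\|_{L_1}D^{1/2}$ is small and, without assuming \eqref{D}, when $u,b\in L_p$ with $2<p\le6$. See also \cite{Wang} for growing velocities. The closest work to ours is that of De Nitti, Hounkpe and Schulz \cite{DHS}. They showed that \eqref{D} implies $\dvg b=0$, and that the stream function $\psi$ of $b$ solves
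\begin{equation}\label{psi}
-\Delta\psi+u\cdot\nabla\psi=c_0
\end{equation}
for a constant $c_0$, which is the electric field up to sign. They then proved the Liouville property under \eqref{D} and any one of the following conditions:
\begin{itemize}
\item[(a)] $b\in L_2$;
\item[(b)] $u\in L_p$ and $b\in L_q$, with $2<p,q<\infty$ and $2/\max(p,q)+1/p\ge1/2$;
\item[(c)] $u\in L_p$ and $b\in L_q$, with $1\le p<2$ and $1/p+1/q=1$;
\item[(d)] $u\in BMO^{-1}$, and either $b\in L_q$ with $2<q\le\infty$ or $b\in BMO^{-1}$.
\end{itemize}
They asked, among other things, whether $u\in BMO^{-1}$ suffices by itself. We know of no later improvement of these results.

Each of (a)--(d) restricts $b$, and each forces at least one of the fields to vanish at infinity. We address both limitations. First, we remove the assumption on $b$ from (c), from (d), and from (b) when $p\le16/3$; for $16/3<p<6$ we weaken it. Secondly, we treat solutions that do not decay. In three dimensions, non-zero limits at infinity were studied in \cite{WY}. In the plane there is the additional difficulty that \eqref{D} implies neither convergence nor boundedness.

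Several of our arguments have models in the Navier--Stokes theory. A truncation of the stream function is used in \cite{DNY} for the hypodissipative system; here two stream functions are truncated, at different levels. Convergence at infinity of exterior flows is proved in \cite{Amick,KPR}. Lemma \ref{lm:means} below plays the role of the ``basic velocity estimates'' of \cite{GKR,KR,KZ}, but uses no maximum principle. The passage from a non-zero limit to a rate of decay is due, for exterior flows, to Sazonov \cite{Saz}. The weak interaction of Alfv\'en waves moving in different directions, which underlies Lemma \ref{lm:transversal}, is familiar from \cite{BSS}.

\subsection{Preliminaries and notation}
We write $v^\perp=(-v_2,v_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$, $\curl v=\partial_1v_2-\partial_2v_1$ and $v\times w=v_1w_2-v_2w_1$. The sign of $\perp$ is opposite to that in \cite{DHS}. Limits at infinity are uniform, and $\|\cdot\|_p$ is the norm of $L_p(\R^2)$. A field belongs to $BMO^{-1}$ if it is the divergence of a matrix with entries in $BMO$. Constants $C$ may depend on the solution, but not on radii or truncation levels.

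Let $B(R)$ be the ball of radius $R$ about the origin. We fix $\varphi\in C_0^\infty(B(2))$ with $0\le\varphi\le1$ and $\varphi=1$ on $B(1)$, and put $\varphi_R=\varphi(\cdot/R)$.

The following objects depend on a centre $x_0$, which is the origin unless stated otherwise. We denote by $\tilde f(r)$ the mean of $f$ on the circle $|x-x_0|=r$, and set
\[
\bar f(r):=\int_1^2\tilde f(rs)\dd s,\qquad A(r):=\{r<|x-x_0|<2r\},\qquad
\E(r):=\big\||\nabla u|+|\nabla b|\big\|_{L_2(\{r/8<|x-x_0|<8r\})}.
\]
Thus $\bar f(r)$ is an average over $A(r)$ with density comparable to $r^{-2}$. For $f\in\{u,b,u\pm b\}$, $s\in[r/4,4r]$ and $1\le m<\infty$, the Cauchy--Schwarz and Poincar\'e--Sobolev inequalities give
\begin{equation}\label{poinc}
|\tilde f(s)-\bar f(r)|+r|\bar f'(s)|+r^{-2/m}\|f-\bar f(r)\|_{L_m(\{r/4<|x-x_0|<4r\})}\le C\E(r).
\end{equation}
We also use
\begin{equation}\label{log}
\|f\|_{L_m(B(R))}\le CR^{2/m}\sqrt{\log R}\quad(R\ge2),\qquad \liminf_{R\to\infty}\E(R)\sqrt{\log R}=0 .
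\end{equation}
The first bound is \cite[Lemma A.1]{DHS}. The second statement holds because $\int_0^\infty\E^2\dd r/r\le CD$.

Finally, $\N$ denotes the linear space of all $f\in L_{2,loc}(\R^2)$ with $\int_{B(R)}|f|^2\dd x=o(R)$ as $R\to\infty$. It contains $L_2$ and is stable under multiplication by bounded functions.

\subsection{Outline of the paper}
The two theorems are stated in Section \ref{sec:main}. Section \ref{sec:prop} records the identities satisfied by the stream functions and studies the Els\"asser fields $u\pm b$ at infinity. The theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:concl} describes what is left open. Three technical lemmas are proved in Appendix \ref{sec:app}.

\section{Main results}\label{sec:main}

\begin{definition}[$D$-solutions]
A \emph{$D$-solution} is a pair of smooth fields $(u,b)$ which satisfies \eqref{mhd}, for some pressure $P$, and \eqref{D}.
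\end{definition}

Distributional solutions satisfying \eqref{D} are smooth by standard regularity theory, so smoothness is no restriction. By \cite[Proposition 3.1]{DHS}, every $D$-solution has $\dvg b=0$.

The first theorem concerns integrability conditions. Its main case is $\lambda=0$.

\begin{theorem}\label{thm:1}
Let $(u,b)$ be a $D$-solution, let $\lambda\in[-1,1]$, and put $v:=u-\lambda b$. Suppose that one of the following holds:
\begin{enumerate}
\item $v\in L_p(\R^2)$ for some $1\le p\le16/3$;
\item $v\in BMO^{-1}(\R^2)$;
\item $v\in L_p(\R^2)$ and $b\in L_q(\R^2)$, with $16/3<p\le6$, $1\le q<\infty$ and $\dfrac{16}p+\dfrac2q\ge3$;
\item $\displaystyle\liminf_{R\to\infty}\frac1{\log R}\int_{B(R)}|b|^2\dd x=0$.
\end{enumerate}
Then $u$ and $b$ are constant.
\end{theorem}

\begin{remark}
Theorem \ref{thm:1} contains all of (a)--(d). Indeed, (b) forces $p\le6$ and $16/p+2/q\ge15/p+1/2\ge3$. For example, when $p=16/3$ condition (b) requires $q\le32/5$, whereas point (1) requires nothing of $b$. Point (4) is a direct consequence of the oscillation lemma of \cite{DHS}, and is listed only for completeness.
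\end{remark}

The second theorem involves no integrability or boundedness assumption.

\begin{theorem}\label{thm:2}
Let $(u,b)$ be a $D$-solution. Suppose that one of the following holds:
\begin{enumerate}
\item $\min\{|u+b|,|u-b|\}$ does not tend to zero at infinity;
\item the constant $c_0$ in \eqref{psi} is not zero;
\item $u$ or $b$ has a non-zero limit at infinity.
\end{enumerate}
Then $u$ and $b$ are constant.
\end{theorem}

\begin{remark}
For a non-constant $D$-solution, point (1) gives $|u|-|b|\to0$. Hence, if one field tends to zero, so does the other. Point (2) shows that $\psi$ then obeys the maximum principle, which was obtained in \cite[Proposition 3.2]{DHS} under additional hypotheses.
\end{remark}

\section{Properties of the stream functions and of the Els\"asser fields}\label{sec:prop}

Let $(u,b)$ be a $D$-solution. Write $u=\nabla^\perp\phi$ and $b=\nabla^\perp\psi$, and set
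\[
\omega:=\curl u=\Delta\phi,\qquad j:=\curl b=\Delta\psi,\qquad Q:=P+\tfrac12(|u|^2-|b|^2).
\]
Equation \eqref{psi} and the first equation of \eqref{mhd} read
\begin{gather}
u\cdot\nabla\psi=-b\cdot\nabla\phi=u\times b=c_0+j,\label{ohm}\\
\nabla Q=\nabla^\perp\omega+\omega\nabla\phi-j\nabla\psi.\label{bern}
\end{gather}
Taking the curl of \eqref{bern} gives
\begin{equation}\label{vort}
-\Delta\omega+u\cdot\nabla\omega=b\cdot\nabla j .
\end{equation}
The Els\"asser fields $z^\pm:=u\pm b$ satisfy
\begin{equation}\label{els}
-\Delta z^\pm+z^\mp\cdot\nabla z^\pm+\nabla P=0,\qquad z^+\times z^-=-2(c_0+j).
\end{equation}

\begin{proposition}[Second derivatives and pressure]\label{prop:P}
We have $\nabla^2u,\nabla^2b,\nabla P\in L_2$ and $\nabla u,\nabla b\in L_4$. After adding a constant, $P$ tends to zero at infinity.
\end{proposition}

\begin{proof}
The bound $\nabla\omega,\nabla j\in L_2$ for $D$-solutions is \cite[Lemma 3.1]{WW}. It gives $\nabla^2u,\nabla^2b\in L_2$, and hence $\nabla u,\nabla b\in L_4$.

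By \eqref{els}, $-\Delta P=\sum_k\nabla^\perp\partial_k(\phi+\psi)\cdot\nabla z_k^-$. We use Wente's lemma \cite{Wente,CLMS}: if $\nabla f,\nabla g\in L_2(\R^2)$, then $\Delta P_0=\nabla^\perp f\cdot\nabla g$ has a continuous solution that tends to zero at infinity and has $\nabla P_0\in L_2$. Thus $P=P_0+h$, with such a $P_0$ and a harmonic $h$. By \eqref{log}, the field $\nabla h=\Delta z^--z^+\cdot\nabla z^--\nabla P_0$ has norm $O(R\sqrt{\log R})$ in $L_1(B(R))$. The mean value property gives $\nabla h=0$.
\end{proof}

From now on $P$ is normalised in this way.

\begin{proposition}[Behaviour at infinity]\label{prop:inf}
If $\min\{|z^+|,|z^-|\}$ does not tend to zero at infinity, then both $z^+$ and $z^-$ have non-zero limits. If it does tend to zero, then $c_0=0$.
\end{proposition}

The proof rests on the following estimate. It says that the means of one Els\"asser field vary little as long as the other field does not degenerate.

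\begin{lemma}[Variation of the means]\label{lm:means}
Let $(a,v)$ be $(z^+,z^-)$ or $(z^-,z^+)$, and let the centre $x_0$ be arbitrary. Suppose that $1\le r_1\le r_2$ and $|\bar a|\ge\delta>0$ on $[r_1/4,2r_2]$. Then
\[
\int_{r_1}^{r_2}|\bar a|\,|\tilde v'|\dd r\le C\sum_{i=1,2}|\bar a(r_i)|\,\E(r_i)+C\int_{r_1/4}^{2r_2}\Big(\E^2+\E\sqrt{|\bar a|/r}\Big)\frac{\dd r}r,
\]
where $C$ depends only on $\delta$ and $D$.
\end{lemma}

\begin{proof}
We may take $x_0=0$. Note that $\E\le C\le C|\bar a|$ on $[r_1/4,2r_2]$. By \eqref{els}, $w:=\curl v$ solves
\begin{equation}\label{w}
-\Delta w+a\cdot\nabla w=T,\qquad |T|\le C|\nabla a||\nabla v|.
\end{equation}

\smallskip\noindent\textbf{Step 1 (Error terms).}
Fix $r\in[r_1/4,2r_2]$ and write $\E=\E(r)$, $\bar a=\bar a(r)$. Let $\zeta$ be a standard cut-off which equals $1$ on $A(r)$ and is supported in $\{r/2<|x|<4r\}$. Put $Y:=\|\nabla(\zeta\nabla v)\|_2$. Since $\dvg v=0$, we have $Y\le C\|\zeta\nabla w\|_2+C\E/r$. Ladyzhenskaya's inequality gives $\|\zeta\nabla v\|_4^2\le C\E Y$. Testing \eqref{w} with $\zeta^2w$ and using \eqref{poinc}, we find
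\begin{align*}
\int\zeta^2|\nabla w|^2&=\int\frac{w^2}2\big(\Delta\zeta^2+\bar a\cdot\nabla\zeta^2+(a-\bar a)\cdot\nabla\zeta^2\big)+\int\zeta^2wT\\
&\le C\Big(\frac{\E^2}{r^2}+\frac{|\bar a|\E^2}r+\frac{\E^2(\E Y)^{1/2}}{r^{1/2}}+\E^2Y\Big)\le C\Big(\frac{|\bar a|\E^2}r+\E^2Y\Big).
\end{align*}
Hence $\|\nabla w\|_{L_2(A(r))}\le Y\le C(\E^2+\E\sqrt{|\bar a|/r})$.

From now on $r=|x|$, $n=x/r$ and $\bar a=\bar a(|x|)$. Define
\[
H:=\frac{|\nabla w|}r+|T|+|\nabla v|\Big(\frac{|a-\bar a|}r+|\bar a'|\Big).
\]
By the last estimate and \eqref{poinc}, $\int_{A(s)}H\le C\big(\E(s)^2+\E(s)\sqrt{|\bar a(s)|/s}\big)$. Integrating against $\dd s/s$, we obtain
\begin{equation}\label{H}
I:=\int_{r_1/2<|x|<2r_2}H\dd x\le C\int_{r_1/4}^{2r_2}\Big(\E^2+\E\sqrt{|\bar a|/s}\Big)\frac{\dd s}s .
\end{equation}

\smallskip\noindent\textbf{Step 2 (An $L_1$-estimate for $w$).}
Let $\theta(x)\in[0,\pi]$ be the angle between $x$ and $\bar a(|x|)$. Write $\bar a=|\bar a|(\cos\alpha,\sin\alpha)$, so that $|\alpha'|\le|\bar a'|/|\bar a|\le C/r$. The function $\theta$ is Lipschitz, and $\nabla\theta=\pm(n^\perp/r-\alpha'n)$ almost everywhere, with the sign opposite to that of $\bar a\cdot n^\perp$. Therefore
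\[
|\nabla\theta|\le\frac Cr,\qquad -\bar a\cdot\nabla\theta\ge\frac{|\bar a|\sin\theta}r-|\bar a'| .
\]
Now let $\zeta$ be a radial cut-off with $\zeta=1$ for $r_1\le r\le r_2$, $\zeta=0$ outside $r_1/2<r<2r_2$, and $|\nabla\zeta|\le C/r$. Kato's inequality gives $-\Delta|w|+a\cdot\nabla|w|\le|T|$. Testing it with $\zeta\theta\ge0$ yields
\[
-\int|w|\,a\cdot\nabla(\zeta\theta)\le\int|T|\zeta\theta+\int|\nabla w||\nabla(\zeta\theta)|\le CI .
\]
We split $a=\bar a+(a-\bar a)$ on the left and conclude that
\begin{equation}\label{L1}
\int_{r_1<|x|<r_2}\frac{|w||\bar a|\sin\theta}r\dd x\le CI+C\int|w||\bar a||\nabla\zeta|\le CI+C\sum_{i=1,2}|\bar a(r_i)|\,\E(r_i).
\end{equation}

\smallskip\noindent\textbf{Step 3 (Conclusion).}
Below, $\oint$ is the integral over the circle of radius $r$. Since $\Delta v=\nabla^\perp w$, we have $2\pi r\,\tilde v'(r)=\oint w\,n^\perp$. The component of $n$ orthogonal to $\bar a$ has length $\sin\theta$, so
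\begin{equation}\label{vprime}
2\pi|\bar a||\tilde v'|\le\frac1r\Big|\oint w\,\bar a\cdot n\Big|+\oint\frac{|w||\bar a|\sin\theta}r .
\end{equation}
For a constant vector $c$ one has $c\cdot\nabla v=\nabla(c\cdot v)+w\,c^\perp$. We use this with $c=\bar a(r)$ and integrate the tangential component of \eqref{els} over the circle. The gradients drop out, and
\[
\oint w\,\bar a\cdot n=\oint\Big(\partial_rw-\big((a-\bar a)\cdot\nabla v\big)\cdot n^\perp\Big).
\]
Thus the first term on the right of \eqref{vprime} is at most $\oint H$. Integrating in $r$ and using \eqref{H} and \eqref{L1} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inf}]
\textbf{Step 1 (A continuity argument).}
We claim that for each $\delta>0$ there are $\kappa_0,C_0>0$ with the following property. Let $x_0\in\R^2$ and $1\le r_1\le r_*\le r_2$, and let $\kappa$ be the $L_2$-norm of $|\nabla u|+|\nabla b|$ on $\{r_1/32<|x-x_0|<16r_2\}$. If $\kappa\le\kappa_0$ and $|\bar z^\pm(r_*)|\ge4\delta$ for both signs, then
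\begin{equation}\label{stab}
|\bar z^\pm(r)-\bar z^\pm(r_*)|\le C_0\kappa\qquad\text{for all }r\in[r_1,r_2].
\end{equation}

Let $[s_1,s_2]\ni r_*$ be the largest subinterval of $[r_1,r_2]$ on which both differences are at most $\delta$. If $\kappa_0$ is small, \eqref{poinc} shows that they are at most $2\delta$ on $[s_1/4,2s_2]$. On that interval, $|\bar z^\pm|$ is therefore within a factor $2$ of $|\bar z^\pm(r_*)|$. We apply Lemma \ref{lm:means} to both pairs $(a,v)$ and divide by $|\bar a(r_*)|$. This gives $\int_{s_1}^{s_2}|(\tilde z^\pm)'|\dd r\le C\kappa$. By \eqref{poinc}, the bound \eqref{stab} holds on $[s_1,s_2]$. If $C_0\kappa_0<\delta$, this forces $[s_1,s_2]=[r_1,r_2]$.

\smallskip\noindent\textbf{Step 2 (First assertion).}
We indicate the centre by a subscript. By Morrey's inequality (recall $\nabla z^\pm\in L_4$) and Poincar\'e's inequality,
\begin{equation}\label{link}
z^\pm(x)-\bar z^\pm_x(1)\to0,\qquad \bar z_x^\pm(|x|/32)-\bar z^\pm_0(|x|)\to0\qquad\text{as }|x|\to\infty .
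\end{equation}
Suppose that $|z^\pm(x_k)|\ge6\delta$ for both signs, along a sequence with $|x_k|\to\infty$. We apply \eqref{stab} three times, and each time $\kappa\to0$.

First take the centre $x_k$, with $r_1=r_*=1$ and $r_2=|x_k|/32$. Together with \eqref{link}, this gives $\bar z_0^\pm(|x_k|)-z^\pm(x_k)\to0$. Next take the centre $0$, with $r_1=r_*=|x_k|$ and $r_2$ arbitrary. It follows that $\bar z_0^\pm(r)$ has a limit $U^\pm$ as $r\to\infty$, and $|U^\pm|\ge6\delta$. Finally take any distant centre $x$, with $r_1=1$ and $r_2=r_*=|x|/32$. Using \eqref{link} again, we get $z^\pm(x)\to U^\pm$.

\smallskip\noindent\textbf{Step 3 (Second assertion).}
Suppose that $\min\{|z^+|,|z^-|\}\to0$ and $c_0\ne0$. Averaging over $A(r)$ and using \eqref{els} and \eqref{poinc}, we get
\[
\min\{|\bar z^+|,|\bar z^-|\}\to0,\qquad \bar z^+\times\bar z^-\to-2c_0\qquad\text{as }r\to\infty .
\]
By continuity, for one of the two pairs $(a,v)$ we have $|\bar a|\to\infty$ and $\bar v\to0$. Then also $\tilde v\to0$.

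By \eqref{log}, $|\bar a(r)|\le C\sqrt{\log r}$, and $|\bar a|\E\to0$ along a sequence of radii. Letting $r_2\to\infty$ along this sequence in Lemma \ref{lm:means}, we obtain $\int_{r_1}^\infty|\bar a||\tilde v'|\dd r<\infty$ for large $r_1$. There are arbitrarily large $r$ with $|\bar a(r)|=\min_{s\ge r}|\bar a(s)|$. For these,
\[
|\bar a(r)||\bar v(r)|\le\int_r^\infty|\bar a||\tilde v'|\dd s\to0 ,
\]
which contradicts $c_0\ne0$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Put $M=M(R):=1+R^{-1}\|b\|_{L_2(B(4R))}$. In Steps 1--3 we prove that $u$ and $b$ are constant under the following assumption: for all large $R$ there are levels $1\le K\le L$, with $K\to\infty$ as $R\to\infty$, such that
\begin{equation}\label{KL}
\|v\|_{L_4(B(2R))}^2\le CK,\qquad K^2M\|b\|_{L_4(B(4R))}^2\le CL^3,\qquad K^2LM\le CR\log R .
\end{equation}
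In Step 4 we verify \eqref{KL} in cases (1)--(3), and in Step 5 we treat case (4).

\smallskip\noindent\textbf{Step 1 (The field in a flux tube).}
By \eqref{KL}, $K^3\le CR\log R$ and $\|v\|_{L_2(B(2R))}\le C(RK)^{1/2}$. We integrate $v\cdot\nabla\psi=c_0+j$ over $B(R)$ and use \eqref{log}:
\[
|c_0|R^2\le CR+C(RK)^{1/2}R\sqrt{\log R}=o(R^2).
\]
Hence $c_0=0$.

Let $S:=\{x\in B(2R):|\psi(x)|<2L\}$, and let $\psi_L$ be $\psi$ truncated at the levels $\pm2L$. For $k=0,2$, an integration by parts gives
\[
\int_S|b|^{k+2}\le\int\varphi_{2R}|b|^k\,\nabla\psi\cdot\nabla\psi_L\le CL\int_{B(4R)}|b|^k\Big(|\nabla b|+\frac{|b|}R\Big)\le CLM\big\||b|^k\big\|_{L_2(B(4R))}.
\]
That is,
\begin{equation}\label{tube}
\int_S|b|^2\le CLMR,\qquad\int_S|b|^4\le CLM\|b\|^2_{L_4(B(4R))}.
\end{equation}

\smallskip\noindent\textbf{Step 2 (A truncated energy identity).}
Let $\chi:=\phi-\lambda\psi$ be the stream function of $v$. Fix $\eta\in C_0^\infty((-2,2))$ with $\eta=1$ on $[-1,1]$, and define $\Phi(s,t):=s\,\eta(s/K)\,\eta(t/L)$. Since $K\le L$,
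\begin{equation}\label{Phi}
|\Phi|\le CK,\quad|\Phi_s|+|\Phi_t|\le C,\quad|\Phi_{ss}|\le\frac CK,\quad|\Phi_{st}|\le\frac CL,\quad|\Phi_{tt}|\le\frac{CK}{L^2}.
\end{equation}
From now on $\Phi$ and its derivatives are evaluated at $(\chi,\psi)$. In $B(2R)$ they vanish outside $S$. Testing \eqref{vort} with $\Xi:=\varphi_R\Phi$ gives
\[
\int\omega\,\Delta\Xi+(\omega u-jb)\cdot\nabla\Xi=0 .
\]
By \eqref{ohm} with $c_0=0$,
\[
(\omega u-jb)\cdot\nabla\chi=j^2-\lambda\omega j,\qquad(\omega u-jb)\cdot\nabla\psi=\omega j .
\]
The chain rule therefore yields
\begin{equation}\label{id}
\int\varphi_R\Big(\Phi_s\,(\omega^2-2\lambda\omega j+j^2)+2\Phi_t\,\omega j\Big)+\int\omega\,\Gamma_R+J_R=0,
\end{equation}
where
\begin{align*}
\Gamma_R&:=\varphi_R\big(\Phi_{ss}|v|^2+2\Phi_{st}\,v\cdot b+\Phi_{tt}|b|^2\big),\\
J_R&:=\int\omega\big(2\nabla\Phi\cdot\nabla\varphi_R+\Phi\Delta\varphi_R\big)+\Phi\,(\omega u-jb)\cdot\nabla\varphi_R .
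\end{align*}

\smallskip\noindent\textbf{Step 3 (Passage to the limit).}
On any fixed compact set we have $\varphi_R=\Phi_s=1$ and $\Phi_t=\Gamma_R=0$ once $R$ is large. By dominated convergence, the first integral in \eqref{id} tends to $\int(\omega^2-2\lambda\omega j+j^2)$.

By \eqref{Phi} and Young's inequality, $|\Gamma_R|\le C(K^{-1}|v|^2+KL^{-2}|b|^2)$ on $S$. Thus \eqref{tube} and \eqref{KL} give
\[
\|\Gamma_R\|_2\le C+CKL^{-3/2}M^{1/2}\|b\|_{L_4(B(4R))}\le C .
\]
Since $\omega\in L_2$ and the supports of $\Gamma_R$ leave every compact set, $\int\omega\Gamma_R\to0$.

Finally, $|\nabla\Phi|+|u|\le C(|v|+|b|)$. Hence
\[
|J_R|\le C\E(R)\frac KR\Big(1+\|v\|_{L_2(B(2R))}+\|b\|_{L_2(S)}\Big)\le C\E(R)\Big(\frac{K^2LM}R\Big)^{1/2}\le C\E(R)\sqrt{\log R}.
\]
By \eqref{log}, $J_R\to0$ along a sequence of radii. We conclude that
\[
\int(\omega-\lambda j)^2+(1-\lambda^2)j^2=0 .
\]
In particular $\curl v=0$. So $v$ is harmonic with $\nabla v\in L_2$, and hence constant. The first condition in \eqref{KL} then gives $v=0$. With $u=\lambda b$, the second equation of \eqref{mhd} becomes $\Delta b=0$. Thus $b$ and $u$ are constant.

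\smallskip\noindent\textbf{Step 4 (Choice of the levels).}
By the Gagliardo--Nirenberg inequality, a function in $L_p$ with gradient in $L_2$ lies in $L_m$ for all $p\le m<\infty$.

In case (1) we may thus take $p=16/3$. Then $\|v\|^2_{L_4(B(2R))}\le CR^{1/4}$, while \eqref{log} gives $M\le C\sqrt{\log R}$ and $\|b\|^2_{L_4(B(4R))}\le CR\log R$. So \eqref{KL} holds with
\[
K=R^{1/4},\qquad L=(R\log R)^{1/2}.
\]

In case (2), let $v_\ell$ be the mollification of $v$ at scale $\ell$. Then $\|v_\ell\|_\infty\le C/\ell$ because $v\in BMO^{-1}$, and $\|v-v_\ell\|_2\le C\ell$ by \eqref{D}. Chebyshev's inequality with $\ell=2C/t$ gives $|\{|v|>t\}|\le Ct^{-4}$ for all $t>0$. Moreover $\|v\|_\infty\le\|v_1\|_\infty+C\|\nabla v\|_4<\infty$. Hence $v\in L_5$, and case (1) applies.

In case (3) we may assume $q\ge4$, since $16/p+2/4>3$. Then $M\le C$ and $\|b\|^2_{L_4(B(4R))}\le CR^{1-4/q}$. We take
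\[
K=R^{1-4/p},\qquad L=R^{8/p-1}.
\]
The first condition in \eqref{KL} is H\"older's inequality, the third holds because $K^2L=R$, and $K\le L$ because $p\le6$. The second follows from $3-8/p-4/q\le24/p-3$, which is the hypothesis $16/p+2/q\ge3$.

\smallskip\noindent\textbf{Step 5 (Case (4)).}
Here we follow \cite{DHS}. By \eqref{ohm} and \eqref{log}, $|c_0|R^2\le CR\log R$ along a sequence of radii, so $c_0=0$. Thus $\psi$ obeys the maximum and minimum principles in every ball. For such a function, the oscillation lemma \cite[Lemma A.2]{DHS} states, after rescaling, that
\[
\sup_{B(r)}|\psi-\psi(0)|\le C\big(\log(R/r)\big)^{-1/2}\|\nabla\psi\|_{L_2(B(R))},\qquad 0<r<R .
\]
Hence $b=0$, and $u$ is constant by \cite{GW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
\textbf{Step 1 (Reduction).}
In each case, $z^+$ and $z^-$ have limits $U^+$ and $U^-$ which are not both zero. In cases (1) and (2) this follows from Proposition \ref{prop:inf}. In case (3) we may assume that (1) fails. If one field tends to $U\neq0$, the other is then close to $\{U,-U\}$ near infinity. It converges to one of these two points, because the exterior of a ball is connected.

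Replacing $b$ by $-b$ if necessary, we assume $U^+\ne0$. It suffices to prove that
\begin{equation}\label{goal}
v:=z^--U^-\in\N\qquad\text{and}\qquad P\in\N .
\end{equation}
Indeed, testing the equation for $z^-$ in \eqref{els} with $\varphi_Rv$ then gives
\[
\int\varphi_R|\nabla v|^2=\int\frac{|v|^2}2\big(\Delta\varphi_R+z^+\cdot\nabla\varphi_R\big)+P\,v\cdot\nabla\varphi_R\le\frac CR\int_{B(2R)}\big(|v|^2+P^2\big)\to0 .
\]
So $z^-\equiv U^-$. Then $\curl z^+\in L_2$ is annihilated by $-\Delta+U^-\cdot\nabla$, and it vanishes by the Fourier transform. Hence $z^+$ is constant too.

\smallskip\noindent\textbf{Step 2 (Linearly independent limits).}
If $U^+\times U^-\ne0$, then $P\in L_2$ by Lemma \ref{lm:transversal}. Each component of $v$ satisfies $z^+\cdot\nabla v_i=\dvg(\nabla v_i-Pe_i)$. Lemma \ref{lm:transport} gives $v\in\N$, so \eqref{goal} holds.

\smallskip\noindent\textbf{Step 3 (Parallel limits).}
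Suppose now that $U^-=\mu U^+$. Since $j\in L_2$, the second identity in \eqref{els} gives $c_0=0$. We exhibit two quantities that are transported by $z^+$.

Let $g$ be a smooth function which equals $z^+\cdot z^-/|z^+|^2$ outside a compact set, and put $F:=z^--gz^+$. Then $g\to\mu$ and $\nabla g\in L_2$. Outside a compact set $|F|=2|j|/|z^+|$, so $F\in L_2$. Since both $z^\pm$ are divergence free,
\[
z^+\cdot\nabla g=-\dvg F .
\]
Next, $Q=P+\frac12z^+\cdot z^-$ has a limit $Q_\infty$, and $\nabla Q\in L_2$, by Proposition \ref{prop:P}. From \eqref{ohm} and \eqref{bern} we get
\[
z^+\cdot\nabla Q=\dvg\big(\omega\nabla(\phi+\psi)\big)-(\omega+j)^2 .
\]
Lemma \ref{lm:transport} applies to both equations and yields
\begin{equation}\label{gQ}
g-\mu\in\N,\qquad Q-Q_\infty\in\N .
\end{equation}
If $\mu=0$, then $z^-=gz^++F\in\N$ and $P=Q-\frac12z^+\cdot z^-\in\N$. This is \eqref{goal}.

If $\mu\ne0$, we use complex notation. Put $Z^\pm:=z_1^\pm-iz_2^\pm$, with limits $Z_\infty^\pm$, and let $\partial=\frac12(\partial_1-i\partial_2)$, $\bar\partial=\frac12(\partial_1+i\partial_2)$. Then $2\partial(\phi\pm\psi)=iZ^\pm$ and $\bar\partial Z^\pm=-\frac i2(\omega\pm j)$. So \eqref{bern} takes the form
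\[
\bar\partial(Z^+Z^-)=-2\,\partial(Q+i\omega).
\]
By \eqref{gQ} and Lemma \ref{lm:beurling}, $W:=Z^+Z^--\mu(Z_\infty^+)^2$ belongs to $\N$. Since $Z^-=gZ^++O(|F|)$,
\[
\mu\,(Z^+-Z_\infty^+)(Z^++Z_\infty^+)=W-(g-\mu)(Z^+)^2+O(|F|)\in\N .
\]
The factor $Z^++Z^+_\infty$ is bounded away from zero near infinity, so $z^+-U^+\in\N$. Now \eqref{goal} follows from \eqref{gQ} and the identities $z^-=gz^++F$ and $P=Q-\frac12z^+\cdot z^-$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}
We have not solved the Liouville problem under \eqref{D} alone. By Theorem \ref{thm:2}, a non-constant $D$-solution would be of one of two kinds. Either both fields tend to zero, or neither has a limit while $\min\{|u+b|,|u-b|\}\to0$. In both cases Theorem \ref{thm:1} shows that no combination $u-\lambda b$ with $|\lambda|\le1$ lies in $L_{16/3}$.

The exponent $16/3$ comes from balancing the three conditions in \eqref{KL}, and we do not claim that it is optimal. We do not know whether $u\in L_6$ suffices by itself. The question of \cite{DHS} on the condition $b\in BMO^{-1}$ also remains open.

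\appendix
\section{Technical lemmas}\label{sec:app}

The first lemma turns convergence at infinity into a rate of decay for transported quantities.

\begin{lemma}[Transport lemma]\label{lm:transport}
Let $a$ be a smooth divergence-free field with limit $U\ne0$ at infinity. Let $f$ be a smooth function which tends to zero at infinity and has $\nabla f\in L_2$. If $a\cdot\nabla f=\dvg F+h$ with $F\in L_2$ and $h\in L_1$, then $f\in\N$.
\end{lemma}

\begin{proof}
For $0<t<s$, define $\beta$ by $\beta(0)=\beta'(0)=0$ and $\beta''=\mathbf 1_{\{t<|\cdot|<s\}}$. Then $|\beta'|\le s$, $(\beta')^2\le2\beta$, and $\beta(f)$ has compact support. Put
\[
m:=\arctan(x\cdot U/R),\qquad\rho:=\big(1+(x\cdot U/R)^2\big)^{-1},
\]
so that $\nabla m=\rho U/R$. Testing the equation with $\beta'(f)m$ gives
\[
\int\beta(f)\,a\cdot\nabla m=\int m\beta''(f)\,F\cdot\nabla f+\int\beta'(f)\,F\cdot\nabla m-\int m\beta'(f)h .
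\]
Outside a fixed ball we have $a\cdot\nabla m\ge|U|^2\rho/(2R)$, and that ball contributes $O(1/R)$. The second integral on the right is at most $\frac{|U|^2}{4R}\int\beta(f)\rho+\frac CR\|F\|_2^2$. Hence
\[
\frac1R\int\beta(f)\rho\le C\int_{\{0<|f|<s\}}|F||\nabla f|+Cs\|h\|_1+\frac CR ,
\]
with $C$ independent of $t$, $s$ and $R$. As $t\to0$, $\beta(f)\to f^2/2$ on $\{|f|\le s\}$, a set with bounded complement. Also $\rho\ge(1+|U|^2)^{-1}$ on $B(R)$. Therefore
\[
\limsup_{R\to\infty}\frac1R\int_{B(R)}f^2\le C\int_{\{0<|f|<s\}}|F||\nabla f|+Cs\|h\|_1 .
\]
The right-hand side tends to zero with $s$.
\end{proof}

\begin{lemma}\label{lm:beurling}
Let $f\in\N$, and let $W$ be continuous with limit zero at infinity. If $\bar\partial W=\partial f$, then $W\in\N$.
\end{lemma}

\begin{proof}
The Beurling transform $\mathcal B$, with kernel $-1/(\pi\zeta^2)$, is an isometry of $L_2$ and satisfies $\bar\partial\mathcal B=\partial$. Its integral converges absolutely at infinity for $f\in\N$. Splitting $f$ along the circle of radius $2R$, we get
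\[
\|\mathcal Bf\|_{L_2(B(R))}\le\|f\|_{L_2(B(2R))}+C\sum_{k\ge1}2^{-k}\|f\|_{L_2(B(2^{k+1}R))}=o(R^{1/2}).
\]
The entire function $W-\mathcal Bf$ has mean square $o(1)$ on $B(R)$, so it vanishes.
\end{proof}

The last lemma treats the case in which the two Els\"asser fields are carried in different directions.

\begin{lemma}[Transversal limits]\label{lm:transversal}
Let $(u,b)$ be a $D$-solution such that $z^\pm\to U^\pm$ at infinity, with $U^+\times U^-\ne0$. Then $P\in L_2$.
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $U^\pm$, and $\varepsilon>0$ is small in terms of $U^\pm$.

\smallskip\noindent\textbf{Step 1 (Localisation).}
Let $\chi^\pm$ be the stream function of $z^\pm-U^\pm$ with mean zero on $A(\rho)$. Put $v^\pm:=\nabla^\perp((1-\varphi_\rho)\chi^\pm)$ and $a^\pm:=U^\pm+v^\pm$. For large $\rho$ we have $\|v^\pm\|_\infty+\|\nabla v^\pm\|_2\le\varepsilon$. Since $a^\pm-z^\pm$ has compact support, \eqref{els} gives
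\begin{equation}\label{loc}
-\Delta v^\pm+a^\mp\cdot\nabla v^\pm+\nabla P=\dvg F^\pm,\qquad F^\pm\in C_0^\infty .
\end{equation}

Let $f_k=\Pi_kf$, $k\in\mathbb Z$, be the Littlewood--Paley pieces of $f$, with spectrum in $\{2^{k-1}\le|\xi|\le2^{k+1}\}$. The functions $v^\pm$ and $P$ are continuous and vanish at infinity, so they are the uniform sums of their pieces. Define
\[
\alpha_k:=2^k\sum_\pm\|v_k^\pm\|_2,\qquad d_k:=2^{-k}\Big(\|\nabla P_k\|_2+\sum_\pm\|a^\mp\cdot\nabla v_k^\pm\|_2\Big),\qquad m_k:=\alpha_kd_k .
\]
Then $\|(\alpha_k)\|_{\ell^2}\le C\varepsilon$ and $(2^kd_k)\in\ell^2$. As $\|P_k\|_2\le Cd_k$, it suffices to prove that $(d_k)\in\ell^2$.

\smallskip\noindent\textbf{Step 2 (A bilinear estimate).}
Let $\M$ be the Hardy--Littlewood maximal operator. We claim that
\begin{equation}\label{bil}
\|\M v_l^+\,\M v_n^-\|_2\le C\sqrt{m_lm_n}\qquad(l,n\in\mathbb Z).
\end{equation}
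Let $y_1$ and $y_2$ be stream functions of $a^+$ and $a^-$. The Jacobian matrix of $x\mapsto(y_1,y_2)$ is within $C\varepsilon$ of a fixed invertible matrix. So this map is a bi-Lipschitz change of variables on $\R^2$. In the new variables, $a^+\cdot\nabla$ equals $\partial_{y_2}$ times a function whose modulus is bounded above and below. Hence $G(y_1):=\sup_{y_2}|v_n^-|$ satisfies
\[
\int G^2\dd y_1\le2\int|v_n^-||\partial_{y_2}v_n^-|\dd y\le C\|v_n^-\|_2\|a^+\cdot\nabla v_n^-\|_2\le Cm_n .
\]
Moreover, $\M v_n^-$ is at most $C$ times the one-dimensional maximal function of $G$, evaluated at $y_1$. In the same way, $\M v_l^+$ is dominated by a function of $y_2$ with $L_2(\R)$-norm at most $C\sqrt{m_l}$. Fubini's theorem gives \eqref{bil}.

Each piece is reproduced by convolution with a Schwartz kernel at scale $2^{-k}$. This gives the pointwise bound
\begin{equation}\label{peetre}
|f_k(x-y)|+2^{-k}|\nabla f_k(x-y)|\le C(1+2^k|y|)^3\M f_k(x).
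\end{equation}

\smallskip\noindent\textbf{Step 3 (Estimate of $d_k$).}
Fix $k$, and put $v_<^+:=\sum_{l\le k-5}v_l^+$ and $v_>^+:=v^+-v_<^+$. Let $I_k$ be the set of pairs $(l,n)$ with $l\ge k-4$, $n\ge k-9$ and $|l-n|\le20$. Comparing spectra, we have $\Pi_k(v^+\cdot\nabla v^-)=v_<^+\cdot\nabla v_k^-+X_k$, where
\[
X_k:=\sum_{\substack{l\le k-5\\|n-k|\le3}}[\Pi_k,v_l^+\cdot\nabla]v_n^-+\sum_{\substack{|l-k|\le4\\n\le k-10}}\Pi_k(v_l^+\cdot\nabla v_n^-)+\sum_{(l,n)\in I_k}\Pi_k(v_l^+\cdot\nabla v_n^-).
\]
Applying $\Pi_k$ to \eqref{loc} gives
\begin{equation}\label{eqk}
a^+\cdot\nabla v_k^-+\nabla P_k=\Delta v_k^-+\dvg F_k^--X_k+v_>^+\cdot\nabla v_k^- .
\end{equation}
We take the divergence and use $\dvg\big((U^++v_<^+)\cdot\nabla v_k^-\big)=\dvg(v_k^-\cdot\nabla v_<^+)$. This yields
\begin{equation}\label{Pk}
\|\nabla P_k\|_2\le\|\dvg F_k^-\|_2+\|X_k\|_2+\|v_k^-\cdot\nabla v_<^+\|_2 .
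\end{equation}

Put $\sigma_k:=\sum_{|n-k|\le4}\sqrt{m_n}$. If $\kappa_k$ is the kernel of $\Pi_k$, each commutator in $X_k$ equals
\[
\int\kappa_k(y)\big(v_l^+(x-y)-v_l^+(x)\big)\cdot\nabla v_n^-(x-y)\dd y .
\]
By \eqref{peetre}, it is bounded pointwise by $C2^l\M v_l^+\M v_n^-$. By \eqref{bil} and \eqref{peetre}, the first two sums in $X_k$ and the term $v_k^-\cdot\nabla v_<^+$ therefore have $L_2$-norm at most $C\sigma_k\sum_{l\le k}2^l\sqrt{m_l}$. In the third sum we write the product in divergence form.

For $l\ge k+5$, the product $v_l^+\cdot\nabla v_k^-$ has frequencies comparable to $2^l$. By almost orthogonality and \eqref{bil},
\[
\|v_>^+\cdot\nabla v_k^-\|_2^2\le C\sum_{l\ge k-4}\|v_l^+\cdot\nabla v_k^-\|_2^2\le C2^{2k}m_k\sum_{l\ge k-4}m_l .
\]
All these estimates also hold with the signs exchanged. Inserting them in \eqref{eqk} and \eqref{Pk}, we obtain
\begin{equation}\label{dk}
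\begin{split}
d_k\le{}&C\Big(\alpha_k+\sum_\pm\|F_k^\pm\|_2\Big)+C\sigma_k\sum_{l\le k}2^{l-k}\sqrt{m_l}+C\sigma_k\Big(\sum_{l\ge k-4}m_l\Big)^{1/2}\\
&+C\sum_\pm\sum_{(l,n)\in I_k}\|\Pi_k(v_l^\pm\otimes v_n^\mp)\|_2 .
\end{split}
\end{equation}

\smallskip\noindent\textbf{Step 4 (Summation).}
For $N\in\mathbb N$, let $\gamma_k:=\min\{1,2^{k+N}\}$, so that $\gamma_l\le\gamma_k\le2^{k-l}\gamma_l$ for $l\le k$. The quantity $Y:=\|(\gamma_kd_k)\|_{\ell^2}$ is finite, because $(2^kd_k)\in\ell^2$. By the Cauchy--Schwarz inequality,
\[
\Sigma:=\sum_k\gamma_km_k\le C\varepsilon Y .
\]
The properties of the weights give
\[
\sqrt{\gamma_k}\sum_{l\le k}2^{l-k}\sqrt{m_l}\le C\sqrt\Sigma,\qquad\gamma_k\sum_{l\ge k-4}m_l\le C\Sigma,\qquad\|(\sqrt{\gamma_k}\,\sigma_k)\|_{\ell^2}\le C\sqrt\Sigma .
\]
So the two terms of \eqref{dk} containing $\sigma_k$ contribute at most $C\Sigma$ to $Y$. For the last term, note that $\gamma_k\le C\gamma_l$ on $I_k$. By Minkowski's inequality, Plancherel's theorem and \eqref{bil}, its contribution is at most
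\[
C\sum_\pm\sum_{|l-n|\le20}\gamma_l\|v_l^\pm\otimes v_n^\mp\|_2\le C\sum_{|l-n|\le20}\gamma_l\sqrt{m_lm_n}\le C\Sigma .
\]
Altogether, $Y\le C(\varepsilon+\|F^+\|_2+\|F^-\|_2)+C\varepsilon Y$. For small $\varepsilon$ this bounds $Y$ independently of $N$. Letting $N\to\infty$ gives $(d_k)\in\ell^2$.
\end{proof}

\end{document}
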